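\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{overview}[theorem]{Overview}
\numberwithin{equation}{section}
\def\qqq{\qed\vspace{2mm}}
\def\power#1{[\![#1]\!]}
\def\Zp{\mathbb{Z}_p}
\def\Qp{\mathbb{Q}_p}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\mm{\mathfrak{m}}
\def\RG{\mathrm{R}\Gamma}
\def\hot{\mathbin{\widehat{\otimes}}}
\def\wt{\mathrm{wt}}
\def\cl{\mathrm{cl}}

\begin{document}

\title[The commutant of the Morava stabilizer group]
{Hecke operators and the commutant of the Morava stabilizer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

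\begin{abstract}
Hecke operators in the $n$th Morava $E$-theory commute with the Morava stabilizer group. We prove a converse on coefficient groups, at every prime and every height $n\ge 2$. If $k\le 0$ or $k\ge n$, then every continuous additive endomorphism of $\pi_{2k}E_n$ which commutes with an open subgroup of the stabilizer group is a convergent series of Hecke operators. We determine the ring of equivariant endomorphisms integrally. As an application, we show that the Witt vectors split off the Lubin--Tate ring equivariantly in exactly one way, and we give a formula for the splitting.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy groups of the $K(n)$-local sphere are approximated by the continuous cohomology of the extended Morava stabilizer group $\mathbb{G}_n$ with coefficients in $\pi_*E_n$, where $E_n$ is Morava $E$-theory of height $n$. The representations $\pi_{2k}E_n$ of $\mathbb{G}_n$ are therefore basic objects of chromatic homotopy theory. Devinatz--Hopkins~\cite{DH} and Gross--Hopkins~\cite{GH} described them by means of the period map. This description involves unbounded denominators, and it has been difficult to extract from it the structure of the modules $\pi_{2k}E_n$ themselves.

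Power operations provide a second symmetry. Ando~\cite{Ando} constructed Hecke operators in Morava $E$-theory, and Rezk~\cite{Rezk} showed that they give an action of the Hecke algebra $\mathcal{H}_n$ of $\mathrm{GL}_n$ and used them to compute his logarithm. Stapleton~\cite{Stapleton} proved that the first Hecke operator lifts the Frobenius, and Zhu~\cite{Zhu} studied the action at height $2$. Torii~\cite{Torii} compared the actions at heights $n$ and $n+1$. His comparison rests on the fact that $\mathcal{H}_n$ commutes with $\mathbb{G}_n$.

The work closest to ours is that of Kohlhaase~\cite{Kohlhaase}. He studied the Lubin--Tate ring as a module over both the Iwasawa algebra of the stabilizer group and the Hecke algebra, and obtained structure theorems at height $2$. Barthel--Schlank--Stapleton--Weinstein~\cite{BSSW} used power operations to construct an equivariant additive projection of the Lubin--Tate ring onto the Witt vectors, as a step in their computation of the rational $K(n)$-local sphere.

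These results lead to the question whether $\pi_{2k}E_n$ has any equivariant additive operators other than those which come from power operations. In this paper we show that it has none, provided that $k\le0$ or $k\ge n$. To our knowledge the commutant of $\mathbb{G}_n$ had not been determined before.

Let $W=W(\mathbb{F}_{p^n})$, and let $P$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ with $\lambda_n=0$. We write $T_\lambda$ for the Hecke operator of the group $\bigoplus_i\mathbb{Z}/p^{\lambda_i}$, and $T_j$ for that of $(\mathbb{Z}/p)^j$. For $f\in\pi_{2k}E_n$ we put $\|f\|=p^{-a}$, where $a$ is the order of $f$ with respect to the maximal ideal of $\pi_0E_n$. This norm extends to $\pi_{2k}E_n[1/p]$. For an additive map $\Phi$ we put $\|\Phi\|=\sup\|\Phi f\|$, where $f$ ranges over $\pi_{2k}E_n$. Our first main theorem is an expansion theorem.

\begin{theorem}[Theorem~\ref{thm:expansion}]\label{main1}
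Suppose that $k\le 0$ or $k\ge n$. Let $\Phi$ be a continuous additive endomorphism of $\pi_{2k}E_n$ which commutes with some open subgroup of $\mathbb{G}_n$. Then there are unique $b_\lambda\in W[1/p]$ such that
\[ \Phi=\sum_{\lambda\in P}b_\lambda T_\lambda \]
with convergence for the norm $\|\cdot\|$. If $\Phi$ commutes with $\mathbb{G}_n$, then $b_\lambda\in\Qp$.
\end{theorem}

Let $\mathcal{C}_{n,k}$ be the ring of all continuous additive $\mathbb{G}_n$-equivariant endomorphisms of $\pi_{2k}E_n$. Our second main theorem computes this ring. Angle brackets denote the $p$-adic completion of a polynomial ring.

\begin{theorem}[Theorem~\ref{thm:commutant}]\label{main2}
We have
\[ \mathcal{C}_{n,k}=\begin{cases}
\Zp\langle p^{-1}T_1,\ p^{-2}T_2,\ \dots,\ p^{-(n-1)}T_{n-1}\rangle & (k\ge n),\\[1mm]
\prod_{\lambda\in P}\Zp T_\lambda\ \cong\ \Zp[\mathrm{Gal}(\mathbb{F}_{p^n}/\mathbb{F}_p)]\times\Zp\power{T_1,\dots,T_{n-1}} & (k=0),\\[1mm]
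\Zp\power{p^{-k}T_1,\ \dots,\ p^{-k}T_{n-1}} & (k<0).
\end{cases}\]
\end{theorem}

Thus the action of the stabilizer group alone determines the completed Hecke algebra, together with its integral structure. The commutant is commutative, and $\pi_{2k}E_n$ is an indecomposable topological $\mathbb{G}_n$-module for $k<0$ and for $k\ge n$. For $k\ge n$ the characters of $\mathcal{C}_{n,k}$ are cut out by the weak admissibility inequalities of $p$-adic Hodge theory (Remark~\ref{rem:crystalline}). Torii's homomorphism $\mathcal{H}_{n+1}\to\mathcal{H}_n$ extends to a surjection between the commutants at two different heights (Corollary~\ref{cor:heights}).

Our third main theorem concerns the splitting of \cite[Proposition~2.5.1]{BSSW}, taken here over the residue field $\mathbb{F}_{p^n}$.

\begin{theorem}[Theorem~\ref{thm:splitting}]\label{main3}
There is exactly one continuous additive $\mathbb{G}_n$-equivariant retraction of $\pi_0E_n$ onto $W$. It is given by
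\[ (1-p)(1-p^2)\cdots(1-p^{n-1})\sum_{\lambda\in P,\ n\mid |\lambda|}T_\lambda .\]
\end{theorem}

The main difficulty is that a continuous operator on $\pi_{2k}E_n$ need not extend to unbounded sections on the generic fiber of Lubin--Tate space, so that localization over the period domain does not apply to it directly. We attach to $\Phi$ a cohomology class of the stabilizer group. Using Beilinson's resolution of the diagonal~\cite{Beilinson}, we show that this class comes from a locally constant function on the space of isogenies. To control the growth of this function we pass to infinite level, where the Hecke translates of an affinoid all become isomorphic. The isomorphism between the Lubin--Tate and Drinfeld towers~\cite{SW} then reduces infinitely many estimates to a single vanishing theorem.

The use of the two towers follows Scholze~\cite{ScholzeLT} and \cite{BSSW}. The vanishing theorem is in the spirit of the geometric Sen theory of Pan~\cite{Pan} and Dospinescu--Rodr\'{\i}guez Camargo~\cite{DRC}, although we give a direct proof. The vanishing that we need is not available for the $n-1$ values $0<k<n$, where the infinitesimal character is singular. We make no claim in those degrees.

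\begin{overview}\rm
In \S\ref{sec:hecke} we normalize the Hecke operators and collect what we need about the period map and the Lubin--Tate tower. In \S\ref{sec:vanishing} we prove two vanishing results for the cohomology of the stabilizer group. In \S\ref{sec:coefficient} we define the coefficient function of an equivariant operator and estimate it. In \S\ref{sec:commutant} we deduce the main theorems and compare different heights.
\end{overview}

\begin{notation}\rm
Throughout, $p$ is a prime, $n\ge2$, $d=n-1$, and $k$ is an integer with $k\le0$ or $k\ge n$. We put $\breve W=W(\overline{\mathbb{F}}_p)$ and $F=\breve W[1/p]$. Rigid spaces and Banach spaces are over $F$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

Let $\mathbb{S}_n\subset\mathbb{G}_n$ be the automorphism group of the Honda formal group. The letter $G$ denotes an open uniform subgroup of $\mathbb{S}_n$, which we shrink whenever finitely many affinoids have to be $G$-stable. We put $\RG(G,-)=\mathrm{RHom}_{\Zp\power{G}}(\Zp,-)$. Since $\Zp$ has a finite free resolution, this is a finite complex, and on Banach representations it computes continuous cohomology~\cite{Lazard}. By the open mapping theorem, an exact complex of Banach spaces stays exact when we pass to null sequences or to bounded sequences.
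\end{notation}

\section{Hecke operators and Lubin--Tate space}\label{sec:hecke}

In this section we recall the Hecke operators and interpret them in terms of the period map.

\subsection{Hecke operators}

Let $\mathbf{F}$ be the universal deformation of the Honda formal group over $\pi_0E_n=W\power{u_1,\dots,u_d}$, and let $\omega$ be its module of invariant differentials. Then $\pi_{2k}E_n=\omega^k$. For a partition $\lambda$ with at most $n$ parts we have
\[ (T_\lambda f)(\mathbf{F})=\sum_H\phi_H^*\,f(\mathbf{F}/H). \]
Here $H$ ranges over the subgroups of the geometric generic fiber of $\mathbf{F}$ of type $\lambda$, and $\phi_H:\mathbf{F}\to\mathbf{F}/H$ is the quotient map. For $k\ge0$ this is the operation on $\widetilde E_n^0(S^{2k})$ of \cite[\S14]{Rezk}. For $k<0$ we take the formula as the definition of an operator on $\pi_{2k}E_n[1/p]$. These operators are continuous and commute with $\mathbb{G}_n$ (cf.~\cite[\S2.5]{Torii}).

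The $T_\lambda$ form a basis of $\mathcal{H}_n=\mathbb{Z}[T_1,\dots,T_n]$, and $T_nT_\lambda=T_{\lambda+(1^n)}$. The monomial $T^\lambda=\prod_jT_j^{\lambda_j-\lambda_{j+1}}$ satisfies
\begin{equation}\label{eq:triangular}
T^\lambda=T_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}T_\mu,\qquad c_{\lambda\mu}\in\mathbb{Z},
\end{equation}
where $<$ is the dominance order \cite[II, \S2]{Macdonald}. The operator $T_n$ acts on $\pi_{2k}E_n$ as $p^k$.

\begin{definition}\rm
We put $t_\lambda=p^{-|\lambda|}T_\lambda$ if $k\ge n$, and $t_\lambda=p^{-k\lambda_1}T_\lambda$ if $k\le0$. We write $t_j=t_{(1^j)}$, and $t^\lambda$ for the corresponding monomials.
\end{definition}

\begin{lemma}\label{lem:integral}
The operators $t_\lambda$ preserve $\pi_{2k}E_n$. The families $\{t_\lambda\}_{\lambda\in P}$ and $\{t^\lambda\}_{\lambda\in P}$ are related by a unitriangular integer matrix.
\end{lemma}

\proof
The second assertion follows from (\ref{eq:triangular}), since $\mu_1\le\lambda_1$ for $\mu<\lambda$ and $t_n$ is an integer. Hence it suffices to consider $t_j$. The operator $T_j$ is a trace from the finite flat scheme of subgroups of $\mathbf{F}[p]$ of order $p^j$. If $k\le0$, then $p^{-k}\phi_H^*$ is integral on $\omega^k$, because $\phi_H$ divides $p$.

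Let $k\ge n$. We may check divisibility by $p^j$ over the completed strict henselization $O$ of $\pi_0E_n$ at the prime $(p)$. There $\mathbf{F}[p]$ is an extension of $(\mathbb{Z}/p)^d$ by $\mu_p$. If $H\supset\mu_p$, then $H$ is defined over $O$ and $\phi_H^*$ is divisible by $p^k$ on $\omega^k$. The other $H$ are lifts of subgroups of $(\mathbb{Z}/p)^d$ of order $p^j$. The lifts of one such subgroup form a $\mu_p^j$-torsor, whose ring is obtained from $O$ by adjoining $p$th roots of $j$ units. Traces from this ring are divisible by $p^j$.
\qqq

\subsection{The period map}

We put
\[ R=\pi_0E_n\hot_{\Zp}\breve W,\qquad M=\pi_{2k}E_n\hot_{\Zp}\breve W,\qquad N=\Omega^d_{R/\breve W}\otimes_RM^{-1}. \]
The ring $R$ is a product of $n$ copies of $\breve W\power{u_1,\dots,u_d}$, and we let $\mm=(p,u_1,\dots,u_d)$. Its generic fiber $X$ is the union of the components of heights $0,\dots,d$ of the Rapoport--Zink space. It is exhausted by the $\mathbb{S}_n$-stable affinoids
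\[ B_s=\{|u_i^s|\le|p|\text{ for all }i\},\qquad s\ge1. \]
A \emph{rational subset} of $X$ means a rational subset of some $B_s$. We put $B=B_1$. The norm $\|\cdot\|$ of the introduction is the supremum norm on $B$.

Let $D$ be the covariant Dieudonn\'e module of the Honda group over $F$. Let $\PP$ be the space of lines in $D^\vee$, with its tautological sequence $0\to\LL\to D^\vee\otimes\OO\to Q\to0$. We use the following facts from \cite[\S23]{GH} and \cite[\S6.1]{SW}.

\begin{itemize}
\item[(P1)] There is an \'etale $\mathbb{S}_n$-equivariant map $\pi:X\to\PP$ with $\omega=\pi^*\LL$. It is surjective and has sections locally on $\PP$.
\item[(P2)] We have $X\times_\PP X=\coprod_{\lambda\in P}X_\lambda$, where $X_\lambda$ consists of the pairs $(y,x)$ such that $\mathbf{F}_y=\mathbf{F}_x/H$ with $H$ of type $\lambda$. Both projections $X_\lambda\to X$ are finite \'etale. Under the identification $\omega_y=\LL_{\pi(x)}=\omega_x$, the map $\phi_H^*$ is multiplication by $p^r$ for an integer $r$ with $\bigl|r-|\lambda|/n\bigr|<1$.
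\end{itemize}

By Strauch~\cite{Strauch}, the geometric components of the Lubin--Tate tower over a component of $X$ form a $\Zp^\times$-torsor, on which $\mathrm{GL}_n(\Zp)$ acts through the determinant. The level of $X_\lambda$ contains the diagonal torus. Hence every function on $X_\lambda$ with zero differential is the pullback of an element of $W\otimes F=F^n$ along the second projection. We call such functions locally constant.

For a locally constant function $b$ supported on finitely many $X_\lambda$ we put
\[ (T_bf)(x)=\sum_{\pi(y)=\pi(x)}b(y,x)f(y). \]
This formula makes sense for sections of the pullback of any bundle on $\PP$. By (P2) we have $T_\lambda=T_{\kappa_\lambda}$ on $M$, where $\kappa_\lambda$ is supported on $X_\lambda$ and
\begin{equation}\label{eq:kappa}
|\kappa_\lambda|\asymp|p|^{k|\lambda|/n}.
\end{equation}

Next, we compare two norms on $\omega$. The integral structure gives a norm $|\cdot|_\omega$, and an $\mathbb{S}_n$-stable lattice in $D$ gives norms on all homogeneous bundles on $\PP$. We define a function $h$ on $X$ by $|\cdot|_\omega=h\,|\cdot|_\LL$. We have $\Omega^d_\PP\cong\LL^n$, and a unit on an open polydisc has constant absolute value. Hence the integral norm of $N$ is $\asymp h^{n-k}$ times the norm of $\Omega^d_\PP\otimes\LL^{-k}$.

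\begin{lemma}\label{lem:growth}
Fix $s$. For $(y,x)\in X_\lambda$ with $x\in B_s$ we have $h(y)\asymp|p|^{|\lambda|/n}$, uniformly in $\lambda\in P$.
\end{lemma}

\proof
Normalize the valuation by $v(p)=1$. If $[p](z)=z'$ in $\mathbf{F}_x$, then $v(z')\ge\min\{v(z)+1/s,\,p^nv(z)\}$. Points of order $p$ have valuation at most $1$. It follows that points of order $p^i$ have valuation at most $Cp^{-ni}$, where $C$ depends only on $s$. A subgroup $H$ of type $\lambda\in P$ has at most $p^{di}$ such points. Thus $v(\phi_H'(0))=\sum_{0\ne z\in H}v(z)$ is bounded independently of $H$. By (P2) we obtain $h(y)\asymp|p|^rh(x)$, and $h(x)\asymp1$ on $B_s$.
\qqq

\subsection{The Lubin--Tate tower}

Let $R_m$ be the ring of Drinfeld level $p^m$ structures over $R$. It is regular, and finite flat over $R$ \cite{Drinfeld}. Hence $R_\infty=\bigcup_mR_m$ is a free $R$-module with a basis containing $1$. Let $\widetilde X\to X$ be the Lubin--Tate space of infinite level, and write $\widetilde V$ for the preimage of $V\subset X$. We use the following facts from \cite[\S\S5.1, 6.3, 6.4, 7.2]{SW} and \cite{Weinstein}.

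\begin{itemize}
\item[(T1)] If $V$ is rational, then $\widetilde V$ is affinoid perfectoid, and $\OO^+(\widetilde V)$ is the $p$-adic completion of the union of the rings $\OO^+$ at finite level.
\item[(T2)] The group $\mathrm{GL}_n(\Qp)$ acts on $\widetilde X$ over $\PP$, commuting with $\mathbb{S}_n$. The fibers of $\widetilde X\to\PP$ are orbits, and the scalar $p$ acts trivially.
\item[(T3)] The Hodge--Tate map makes $\widetilde X$ a pro-\'etale $G$-torsor over a finite \'etale cover of Drinfeld's space $\Omega\subset\PP^d$.
\item[(T4)] On $\widetilde X$ there is an equivariant inclusion $(\mathbb{B}_{\rm dR}^+)^n\subset D\otimes\mathbb{B}_{\rm dR}^+$ with cokernel $\mathrm{Lie}\,\mathbf{F}$. Its reduction is an exact sequence
\[ 0\to\mathrm{Lie}\,\mathbf{F}(1)\to\widehat\OO^n\to D\otimes\widehat\OO\to\mathrm{Lie}\,\mathbf{F}\to0. \]
The first map defines the Hodge--Tate map and the last one defines $\pi$.
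\end{itemize}

\begin{lemma}\label{lem:BS}
Let $R_\infty(s)$ be the $p$-adic completion of $R_\infty\otimes_RR[u_1^s/p,\dots,u_d^s/p]$. Then
\[ p^d\,\OO^+(\widetilde B_s)\subset R_\infty(s)\subset\OO^+(\widetilde B_s). \]
For every rational subset $V$, a basis of $R_\infty$ over $R$ is a topological basis of the Banach $\OO(V)$-module $\OO(\widetilde V)$.
\end{lemma}

\proof
Let $I=(p,u_1^s,\dots,u_d^s)R_m$. At level $m$ the ring $\OO^+$ of $B_s$ is the completion of $\bigcup_ep^{-e}\,\overline{I^e}$, where the bar denotes integral closure. Since $R_m$ is regular and $I$ has $d+1$ generators, the Brian\c{c}on--Skoda theorem \cite{LS} gives $\overline{I^{e+d}}\subset I^e$. This proves the inclusions, and the last assertion for $V=B_s$. The general case follows by rational localization.
\qqq

\section{Vanishing of stabilizer cohomology}\label{sec:vanishing}

In this section we study the cohomology of $G$ with coefficients in a tensor product of two spaces of sections.

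\subsection{Homogeneous bundles}

For a sequence of integers $\alpha=(\alpha_1\ge\dots\ge\alpha_d;\alpha_n)$ we put
\[ \EE_\alpha=S^{(\alpha_1,\dots,\alpha_d)}Q\otimes\LL^{\alpha_n},\qquad \wt(\alpha)=\{\alpha_i-i+1\mid 1\le i\le n\}, \]
where $S$ denotes a Schur functor and $\wt(\alpha)$ is a multiset. We use the same notation for pullbacks to $X$ and $\widetilde X$. The Lie algebra $\mathfrak{g}=\mathrm{End}(D^\vee)=\mathrm{Lie}(G)\otimes F$ acts on local sections of $\EE_\alpha$ with the infinitesimal character of the weight $\alpha$. This character is determined by $\wt(\alpha)$.

Let $V$ be a rational subset of $X$. Since $\pi$ is \'etale, $\mathfrak{g}$ acts on the Banach space $\EE_\alpha(V)$ by bounded operators, with the same infinitesimal character. Choose a basis of $D^\vee$. For $e$ large and any uniform Banach $F$-algebra $A$, the exponential series gives an $A$-linear action
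\begin{equation}\label{eq:exp}
1+p^eM_n(A^\circ)\longrightarrow\mathrm{Aut}_A(A\hot\EE_\alpha(V)).
\end{equation}
It is natural in $A$, and it is as close to the identity as we like when $e$ is large. It extends the action of a sufficiently small $G$, because a lift along an \'etale map which is close to the identity is unique (cf.~\cite{GH,Sheth}).

\begin{proposition}\label{prop:finite}
Let $V'$ and $V$ be $G$-stable rational subsets. Then we have $\RG(G,\EE_\beta(V')\hot\EE_\alpha(V))=0$ unless $\wt(\beta)=-d-\wt(\alpha)$.
\end{proposition}

\proof
The representation is locally analytic, so its cohomology is the $G$-invariant part of its $\mathfrak{g}$-cohomology \cite{Lazard,Tamme}. By Wigner's lemma the latter vanishes unless the two infinitesimal characters are dual to each other.
\qqq

\subsection{Vanishing at infinite level}

\begin{theorem}\label{thm:vanishing}
Let $V'$ and $V$ be $G$-stable rational subsets. If $-\beta_n\notin\wt(\alpha)$, then
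\[ \RG(G,\EE_\beta(\widetilde{V}')\hot\EE_\alpha(V))=0. \]
\end{theorem}

\proof
Put $Z=\EE_\alpha(V)$ and $Y=\widetilde V'/G$. By (T3), $Y$ is a quasi-compact rigid space which is \'etale over $\Omega$. The sheaf $\EE_\beta\hot Z$ descends to the $v$-site of $Y$, and it is acyclic on affinoid perfectoids over $\widetilde V'$. Hence the complex in question is the cohomology of $Y$ with coefficients in this sheaf. It suffices to prove the vanishing for the members of a basis of open subsets of $Y$.

Let $(1:z_1:\dots:z_d)$ be the coordinates on $\Omega$. Choose $c$ with $|p^cz_i|<1$ on $Y$, and put $q_i=1+p^cz_i$. We may assume that $Y=\mathrm{Spa}\,A$, and that the map $(q_i)$ from $Y$ to the torus is a composite of rational embeddings and finite \'etale maps. Let $A_\infty$ be the perfectoid algebra obtained by adjoining all $p$-power roots of $1$ and of the $q_i$. Its Galois group is $\Delta=\Zp^d\rtimes\Zp^\times$, and we write $\delta\mapsto(c_i(\delta),\chi(\delta))$ for the Kummer cocycles and the cyclotomic character. Let $\widetilde A$ be the algebra of the induced $G$-torsor over $A_\infty$. We have to show that
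\[ \RG(G\times\Delta,\ \EE_\beta(\widetilde A)\hot Z)=0. \]
For this we may replace $G$ and $\Delta$ by open subgroups, and $A$ by the ring of invariants.

First, we construct a $G$-invariant basis of $D^\vee\otimes\widetilde A$. Let $e_0,\dots,e_d$ be the standard basis of $\Qp^n$, and let $t\in\mathbb{B}_{\rm dR}^+$ be the period of $\mu_{p^\infty}$. By (T4), the module $D\otimes\mathbb{B}^+_{\rm dR}(\widetilde A)$ has the basis
\[ e_*=t^{-1}\Bigl(e_0+\sum_ip^{-c}([q_i^\flat]-1)e_i\Bigr),\qquad e_1,\ \dots,\ e_d. \]
Modulo $t$ we have $\delta e_*=\chi(\delta)^{-1}(e_*+\sum_ic_i(\delta)p^{-c}q_ie_i)$. Let $f_0,\dots,f_d$ be the basis of $D^\vee\otimes\widetilde A$ dual to $e_*,p^{-c}q_1e_1,\dots,p^{-c}q_de_d$. It is fixed by $G$, the vector $f_0$ spans $\LL$, and
\[ \delta f_0=\chi(\delta)f_0,\qquad\delta f_i=f_i-c_i(\delta)f_0. \]
In particular $\EE_\beta(\widetilde A)$ is a direct sum of copies of $\widetilde A(\chi^{\beta_n})$. The matrix $\Pi\in\mathrm{GL}_n(\widetilde A)$ with columns $f_i$ satisfies ${}^g\Pi=g^{-1}\Pi$ and ${}^\delta\Pi=\Pi\rho(\delta)$, where $\rho:\Delta\to\mathrm{GL}_n(\Qp)$ is given by the formulas above. The Lie algebra of $\rho(\Delta)$ is $\mathfrak{n}\oplus\Qp\theta$, where $\theta=E_{00}$ and $\mathfrak{n}$ is spanned by the matrix units $E_{01},\dots,E_{0d}$.

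Next, we remove the action of $G$ on $Z$. We approximate $\Pi$ by a matrix $\Pi_0$ at finite level, so that $\Pi_1=\Pi\Pi_0^{-1}\equiv1$ modulo $p^e$ with $e$ large. After shrinking $G$ and $\Delta$ we may assume that $\Pi_0\in\mathrm{GL}_n(A)$ and $\Delta=p^m\Zp^d\rtimes(1+p^m\Zp)$ with $m\ge e$. Then ${}^\delta\Pi_1=\Pi_1\rho_1(\delta)$, where $\rho_1=\Pi_0\rho\,\Pi_0^{-1}$ takes values in $1+p^eM_n(A^\circ)$. By (\ref{eq:exp}), $\Pi_1$ defines an automorphism of $\widetilde A\hot Z$, and it carries $Z$ into the $G$-invariants. Therefore
\[ \RG(G,\widetilde A\hot Z)\cong A_\infty\hot_AS,\qquad S=A\hot Z, \]
where $\Delta$ acts on $S$ through $\rho_1$. We regard $S$ as a $\mathfrak{gl}_n(F)$-module through $\mathrm{Ad}(\Pi_0)$. The center of the enveloping algebra is invariant under the adjoint action. Hence $S$ has the same infinitesimal character as $Z$.

Finally, we compute the cohomology of $\Delta$. Put $F_m=F(\mu_{p^m})$, and let $F_\infty$ be the completion of $\bigcup F_m$. By \cite[Lemmas~4.5 and 5.5]{ScholzeH}, the module $A_\infty\hot_AS$ is the completed direct sum of the modules $(F_\infty\hot_{F_m}S)\,q^\nu$, where $\nu$ runs over representatives of $(\mathbb{Z}[1/p]/p^{-m}\mathbb{Z})^d$. If $\nu\neq0$, some generator $\delta$ of $p^m\Zp^d$ acts on this summand by $\zeta\rho_1(\delta)$, where $\zeta\neq1$ is a root of unity. Since $|\zeta-1|\ge|p|$, the operator $\delta-1$ is invertible there, with a bound independent of $\nu$. Thus only $\nu=0$ contributes.

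On that summand the cohomology of $p^m\Zp^d$ is the invariant part of the cohomology of $F_\infty\hot_{F_m}C$, where $C=\mathrm{Hom}(\wedge^\bullet\mathfrak{n},S)$. The group $p^m\Zp^d$ acts trivially on this cohomology. It remains to see that $\tau-1$ is bijective on it after twisting by $\chi^{\beta_n}$, where $\tau$ generates $1+p^m\Zp$.

By Tate~\cite[\S3.1]{Tate} we have $F_\infty=F_m\oplus F_m^\perp$, where $\tau-1$ has an inverse on $F_m^\perp$ which is bounded independently of $m$. The action of $\tau$ on $C(\chi^{\beta_n})$ is very close to the identity, so $\tau-1$ is bijective on $F_m^\perp\hot_{F_m}C(\chi^{\beta_n})$. On $C(\chi^{\beta_n})$ itself, $\tau-1$ is the product of $\theta+\beta_n$ and an automorphism of the complex.

By the Casselman--Osborne theorem \cite{CO}, the center of $U(\mathfrak{gl}_n)$ acts on $H^*(\mathfrak{n},S)$ through its Harish-Chandra projection to the center of $U(\mathfrak{gl}_1\times\mathfrak{gl}_d)$. This implies that $\prod_{w\in\wt(\alpha)}(\theta-w)$ kills $H^*(\mathfrak{n},S)$. Since $-\beta_n\notin\wt(\alpha)$, the operator $\theta+\beta_n$ is bijective on $H^*(\mathfrak{n},S)$.
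\qqq

\section{The coefficient function of an operator}\label{sec:coefficient}

In this section $\Phi$ is a continuous $\breve W$-linear $G$-equivariant endomorphism of $M$. We attach to it a locally constant function $a(\Phi)$ on $X\times_\PP X$ and estimate this function. The construction is linear, so it extends to operators with a bounded denominator.

\subsection{The resolution of the diagonal}

The diagonal of $\PP\times\PP$ is the zero locus of the tautological section of $Q\boxtimes\LL^{-1}$. We twist its Koszul complex and put
\[ \KK^j=(\Omega^d_\PP\otimes\LL^{-k}\otimes\wedge^jQ)\boxtimes\LL^{k-j},\qquad 0\le j\le d. \]
Since $T_\PP=Q\otimes\LL^{-1}$, the complex $\KK^\bullet$ is an equivariant resolution of $\OO_{\rm diag}[-d]$. The pullback of $\KK^0$ to $X\times X$ is $N\boxtimes M$.

\begin{lemma}\label{lem:boundary}
Let $V'$ and $V$ be $G$-stable rational subsets. Let $(Y',Y)$ be $(V',V)$ or $(\widetilde V',V)$. If $k\le0$, we also allow $(V',\widetilde V)$. Then $\RG(G,\KK^j(Y'\times Y))=0$ for $j\ge1$, and the map $\KK^\bullet\to\KK^0$ induces an isomorphism
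\[ \partial:\OO(Y'\times_\PP Y)^G\stackrel{\cong}{\longrightarrow}H^d(G,\KK^0(Y'\times Y)). \]
\end{lemma}

\proof
We have $\KK^j=\EE_\beta\boxtimes\EE_\alpha$ with $\beta=(0^j,(-1)^{d-j};d-k)$ and $\alpha=(0^d;k-j)$. Hence
\[ \wt(\beta)=(\{0,-1,\dots,-d\}\setminus\{-j\})\cup\{-k\},\qquad \wt(\alpha)=\{0,-1,\dots,1-d\}\cup\{k-j-d\}. \]
Let $j\ge1$. The equality $\wt(\beta)=-d-\wt(\alpha)$ would force $k=j$, which is excluded. Also $-\beta_n=k-d$ is not in $\wt(\alpha)$, since $k\notin\{1,\dots,d\}$. If $k\le0$, then $-\alpha_n=j-k$ is not in $\wt(\beta)$. The vanishing now follows from Proposition~\ref{prop:finite} and Theorem~\ref{thm:vanishing}.

The complex $\KK^\bullet(Y'\times Y)$ resolves $\OO(Y'\times_\PP Y)[-d]$. This is clear at finite level, and at infinite level it follows from Lemma~\ref{lem:BS}. The second assertion follows.
\qqq

The isomorphisms $\partial$ are compatible with pullback and with shrinking $G$.

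\subsection{The class of an operator}

Let $R\power{G}$ be the twisted completed group ring. It is flat over $R$ on either side. Hence local cohomology $\RG_\mm$ is defined on its derived category and commutes with forgetting $G$.

Let $Z=\lim_aZ_a$ be either $M$, with $Z_a=M/\mm^aM$, or the unit ball $Z^\circ$ of $\omega^k(B)$, with $Z_a=Z^\circ/p^a$. For a complex $Y$ of $R$-modules we put
\[ \mathsf{L}_Z(Y)=\mathrm{R}\!\lim_a\ \RG_\mm(Y\otimes_RN\otimes^{\rm L}_{\breve W}Z_a), \]
where $R$ acts through the first two factors. There is a natural map
\begin{equation}\label{eq:forget}
\mathsf{L}_Z(Y)\longrightarrow\mathrm{R}\!\lim_a\ Y\otimes_RN\otimes^{\rm L}_{\breve W}Z_a .
\end{equation}
We use this equivariantly when the terms of $Y$ are $R$, or sums or products of rings $\OO^+(\widetilde V)$. In these cases the tensor products are unions of inverse limits of discrete $R\power{G}$-modules, so they are $R\power{G}$-modules.

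The residue pairing identifies $H^d_{(u_1,\dots,u_d)}(N)\otimes Z_a$ with the module $\mathrm{Hom}(M,Z_a)$ of continuous $\breve W$-linear maps. Therefore
\begin{equation}\label{eq:residue}
\mathsf{L}_Z(R)=\mathrm{Hom}(M,Z)[-d].
\end{equation}

\begin{definition}\rm
We regard $\Phi$ as an element of $H^d(G,\mathsf{L}_M(R))$, and we let $\cl(\Phi)\in H^d(G,N\hot M)$ be its image under (\ref{eq:forget}). By Lemma~\ref{lem:boundary} there is a unique $G$-invariant function $a(\Phi)$ on $X\times_\PP X$ such that
\[ \cl(\Phi)=\partial\,a(\Phi)\quad\text{in } H^d(G,\KK^0(B_s\times B_s)) \]
for all $s$. We call it the \emph{coefficient function} of $\Phi$.
\end{definition}

The function $a(\Phi)$ is killed by $\mathfrak{g}$, which generates the tangent bundle. Hence it is locally constant.

\begin{lemma}\label{lem:hecke}
There is a locally constant function $c$ on $X$ such that
\[ a(T_b)(y,x)=c(y)\,b(y,x) \]
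for every locally constant $b$ supported on finitely many $X_\lambda$.
\end{lemma}

\proof
By naturality in $Z$ we have $\cl(T_b)=(1\otimes T_b)\,\cl(\mathrm{id})$. The operator $1\otimes T_b$ is linear over the structure sheaf of $\PP\times\PP$. For $s'$ large it therefore defines a map of complexes $\KK^\bullet(B_s\times B_{s'})\to\KK^\bullet(B_s\times B_s)$. This gives
\[ a(T_b)(y,x)=\sum_{x'}a(\mathrm{id})(y,x')\,b(x',x). \]
It remains to show that $a(\mathrm{id})$ is supported on the diagonal.

Let $J\subset R\hot R$ be the ideal of the diagonal. Local cohomology at $J$ is defined for $(R\hot R)\power{G}$-modules, as above. In a module killed by $1\otimes\mm^a$, every $J$-power torsion element is $(\mm\otimes1)$-power torsion. Hence the map $\RG_J(N\hot M)\to N\hot M$ factors through $\mathsf{L}_M(R)$.

The complex $\RG_J(N\hot M)$ is concentrated in degree $d$. It contains the fundamental class of the diagonal, which is $G$-invariant and is represented by $du_1\cdots du_d/\prod_i(u_i\otimes1-1\otimes u_i)$. By Cauchy's formula this class maps to $\mathrm{id}$ in (\ref{eq:residue}). Thus $\cl(\mathrm{id})$ comes from $H^d(G,\RG_J(N\hot M))$.

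If $V'$ and $V$ are disjoint rational subsets, then $J$ generates the unit ideal on $V'\times V$. Hence $\cl(\mathrm{id})$ restricts to zero there. By Lemma~\ref{lem:boundary}, $a(\mathrm{id})$ vanishes on $V'\times_\PP V$.
\qqq

\subsection{Decay in the first variable}

We fix a finite cover $\{U_i\}$ of $\PP$ by affinoids on which $\pi$ has sections, each defined by inequalities between homogeneous forms. Let $U$ be a finite intersection of the $U_i$. It has a section whose image $V$ is a rational subset of $X$. By (P2),
\[ \pi^{-1}(U)=\coprod_{\lambda\in P}V^\lambda,\qquad V^\lambda=\{y\mid (y,x)\in X_\lambda\text{ for some }x\in V\}, \]
and each $V^\lambda$ is rational. We take $G$ so small that the finitely many sets $V$ are stable. We record the point on which our estimates depend:
\begin{itemize}
\item[$(*)$] The preimage of $U$ in $\widetilde X$ is a countable disjoint union of copies of $\widetilde V$, compatibly with $G$ and with the map to $\PP$. On each copy $h$ is constant up to a factor which is bounded independently of the copy.
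\end{itemize}
This follows from (T2) and Lemma~\ref{lem:growth}. The same lemma shows that a given $B_s$ meets only finitely many $V^\lambda$.

Let $C^+$ be the alternating \v{C}ech complex of $\OO^+$ for the induced cover of $\widetilde X$. Its terms are finite sums of products $\prod_\lambda\OO^+(\widetilde V^\lambda)$. Let $C^+_c$ be the subcomplex formed by the direct sums. We call a map of complexes an \emph{isogeny} if the cohomology of its cone is bounded and killed by a power of $p$. The functor $\mathsf{L}=\mathsf{L}_{Z^\circ}$ preserves isogenies.

\begin{lemma}\label{lem:support}
The maps $\mathsf{L}(R_\infty)\to\mathsf{L}(C^+)\leftarrow\mathsf{L}(C_c^+)$ are isogenies.
\end{lemma}

\proof
The higher cohomology of $\OO^+$ on an affinoid perfectoid is killed by $p$. Together with Lemma~\ref{lem:BS}, this gives isogenies
\[ C^+\longrightarrow\RG(\widetilde X,\OO^+)=\mathrm{R}\!\lim_s\RG(\widetilde B_s,\OO^+)\longleftarrow\mathrm{R}\!\lim_sR_\infty(s). \]
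We have $R[u_1^s/p,\dots,u_d^s/p]=R[y_1,\dots,y_d]/(py_i-u_i^s)$, and the relations form a regular sequence. The derived tensor product of this ring with $R/\mm$ is therefore a polynomial algebra on the $y_i$ tensored with an exterior algebra on $d$ generators. The transition map from $s+1$ to $s$ multiplies all these generators by elements of $\mm$, so it kills them. Hence $R_\infty\to\mathrm{R}\!\lim_sR_\infty(s)$ becomes an isomorphism after tensoring with the perfect complex $R/\mm$. It then becomes an isomorphism after applying $\RG_\mm$, and so after applying $\mathsf{L}$. This proves the assertion about the first map.

For the second map, fix $s$. For all but finitely many $\lambda$, the set $V^\lambda$ is disjoint from $B_s$. Then $p$ lies locally in the ideal $(u_1^s,\dots,u_d^s)\OO^+$ on $\widetilde V^\lambda$. So $p$ kills the cohomology sheaves of the Koszul complex of $\OO^+$ on these elements, and $p^n$ kills its hypercohomology. By almost acyclicity, $p^{2n}$ kills the Koszul cohomology of the ring $\OO^+(\widetilde V^\lambda)$. The same then holds for the quotient of the product over $\lambda$ by the direct sum. Passing to the colimit over $s$, we see that $p^{2n}$ kills the local cohomology of this quotient at $(u_1,\dots,u_d)$. Hence $\mathsf{L}(C^+/C^+_c)$ is isogenous to zero.
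\qqq

\begin{proposition}\label{prop:decay}
Put $m_\lambda(\Phi)=\sup|a(\Phi)(y,x)|\,h(y)^{n-k}$, where $(y,x)$ ranges over the points of $X_\lambda$ with $x\in B$. Then $m_\lambda(\Phi)\to0$ as $|\lambda|\to\infty$, and
\[ \sup_\lambda m_\lambda(\Phi)\asymp\|\Phi\| \]
with constants independent of $\Phi$.
\end{proposition}

\proof
Let $C_0^j$ be the \v{C}ech complex, for our cover of the first factor, of those sections $\sigma$ of $\KK^j$ on $\widetilde X\times B$ for which $h(y)^{n-k}|\sigma|$ tends to zero as $y$ leaves every $B_s$. It is a complex of Banach spaces. By $(*)$, after rescaling each copy by a constant, its term for $U$ is the space of null sequences in $\KK^j(\widetilde V\times B)$. This identification respects $G$ and the Koszul differentials. Lemma~\ref{lem:boundary} thus gives $\RG(G,C_0^j)=0$ for $j\ge1$, and an isomorphism
\[ \partial:\OO_0^G\stackrel{\cong}{\longrightarrow}H^d(G,C^0_0). \]
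Here $\OO_0$ is the Banach space of functions $a$ on $\widetilde X\times_\PP B$ with $h(y)^{n-k}|a|\to0$. Its norm is equivalent to $\sup h(y)^{n-k}|a|$. Indeed, $\OO(\widetilde V\times_\PP B)$ is a finite product of rational localizations of finite \'etale algebras over $\OO(\widetilde V)$, so it is perfectoid and hence uniform.

The ideal $\mm$ acts nilpotently on each $\OO^+(\widetilde V^\lambda)/p^a$. Hence $\mathsf{L}(C^+_c)$ is the $p$-adic completion of $C_c^+\otimes N\otimes Z^\circ$, which is the unit ball of $C^0_0$ for an equivalent norm. By (\ref{eq:residue}), $\mathsf{L}(R_\infty)$ is a completed direct sum of copies of $\mathrm{Hom}(M,Z^\circ)[-d]$, and $\mathsf{L}(R)$ is one of the summands. Lemma~\ref{lem:support} now gives the following facts. The complex $C^0_0$ has cohomology only in degree $d$, the quotient seminorm makes $H^d(C^0_0)$ a Banach space, and there is an equivariant closed embedding
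\[ \mathrm{Hom}(M,Z^\circ)[1/p]\longrightarrow H^d(C_0^0). \]
In particular $H^d(G,C^0_0)=H^d(C_0^0)^G$. The connecting map $\partial$ is continuous, so it is a topological isomorphism by the open mapping theorem. Thus the image of $\Phi$ is $\partial a'$ for a unique $a'\in\OO_0^G$, and the norm of $a'$ is $\asymp\|\Phi\|$.

Finally, we restrict to $\widetilde B_s\times B$. There the \v{C}ech complex of $\KK^j$ is a resolution of $\KK^j(\widetilde B_s\times B)$. By the naturality of (\ref{eq:forget}), the class of $\Phi$ restricts to the image of $\cl(\Phi)$. Lemma~\ref{lem:boundary} shows that $a'$ is the pullback of $a(\Phi)$.
\qqq

\subsection{Boundedness in the second variable}

\begin{proposition}\label{prop:bounded}
If $k\le0$, then $|a(\Phi)(y,x)|\,h(x)^k$ is bounded on $B\times_\PP X$.
\end{proposition}

\proof
Let $C_b^j$ be the \v{C}ech complex, for our cover of the second factor, of those sections $\sigma$ of $\KK^j$ on $B\times\widetilde X$ for which $h(x)^k|\sigma|$ is bounded. By $(*)$, its term for $U$ is the space of bounded sequences in $\KK^j(B\times\widetilde V)$. By Lemma~\ref{lem:boundary}, every class in $H^d(G,C^0_b)$ is $\partial a'$ for a function $a'$ on $B\times_\PP\widetilde X$ such that $h(x)^k|a'|$ is bounded.

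Elements of $N\hot M$ satisfy the boundedness condition, so we may apply this to the image of $\cl(\Phi)$. Restricting to $B\times\widetilde B_s$ and using Lemma~\ref{lem:boundary} again, we find that $a'$ is the pullback of $a(\Phi)$.
\qqq

\section{The commutant}\label{sec:commutant}

In this section we prove the main theorems.

\subsection{Hecke expansions}

\begin{theorem}\label{thm:expansion}
Let $\Phi$ be a continuous additive endomorphism of $\pi_{2k}E_n$ which commutes with an open subgroup of $\mathbb{G}_n$. There are unique $b_\lambda\in W[1/p]$ such that $\Phi=\sum_{\lambda\in P}b_\lambda T_\lambda$ for the norm $\|\cdot\|$. They have the following properties.
\begin{enumerate}
\item We have $b_\lambda p^{|\lambda|}\to0$, and $\sup_\lambda|b_\lambda p^{|\lambda|}|\asymp\|\Phi\|$.
\item If $k\le0$, then the elements $b_\lambda p^{k\lambda_1}$ are bounded.
\item If $\Phi$ commutes with $\mathbb{G}_n$, then $b_\lambda\in\Qp$.
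\end{enumerate}
\end{theorem}

\proof
We extend scalars to $\breve W$. By Proposition~\ref{prop:decay}, a nonzero operator has a nonzero coefficient function. Applying this to the idempotents of $R$, we see that the function $c$ of Lemma~\ref{lem:hecke} vanishes nowhere. Hence there are unique $b_\lambda=b_\lambda(\Phi)\in W\otimes F$ with
\[ a(\Phi)(y,x)=c(y)\,b_\lambda(x)\,\kappa_\lambda(y,x)\qquad\text{on }X_\lambda. \]
By Lemma~\ref{lem:hecke}, these are the usual coefficients when $\Phi$ is a finite combination of Hecke operators. By (\ref{eq:kappa}) and Lemma~\ref{lem:growth},
\[ m_\lambda(\Phi)\asymp|b_\lambda|\,|p|^{k|\lambda|/n}\,|p|^{(n-k)|\lambda|/n}=|b_\lambda|\,|p|^{|\lambda|}. \]
So (1) follows from Proposition~\ref{prop:decay}. We apply the same estimate to the difference of $\Phi$ and a finite sum of Hecke operators. It shows that $\sum b_\lambda T_\lambda$ converges to $\Phi$, and that the coefficients of a convergent expansion are unique.

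The Frobenius of $\breve W$ acts isometrically on $M$ and commutes with $\Phi$ and the $T_\lambda$. By uniqueness we get $b_\lambda\in W[1/p]$. The same argument with $\mathrm{Gal}(\mathbb{F}_{p^n}/\mathbb{F}_p)\subset\mathbb{G}_n$ proves (3).

If $(y,x)\in X_\lambda$, then $(x,y)\in X_{\lambda^*}$, where $\lambda^*=(\lambda_1-\lambda_n,\dots,\lambda_1-\lambda_1)$. For $y\in B$, Lemma~\ref{lem:growth} gives $h(x)\asymp|p|^{\lambda_1-|\lambda|/n}$. Hence $|a(\Phi)|\,h(x)^k\asymp|b_\lambda|\,|p|^{k\lambda_1}$, and (2) follows from Proposition~\ref{prop:bounded}.
\qqq

\subsection{The integral structure}

We define $\widehat{\mathcal{H}}$ to be the set of series $\sum_{\lambda\in P}c_\lambda t_\lambda$ with $c_\lambda\in\Zp$, where we require $c_\lambda\to0$ if $k\ge n$. The operators $t_\lambda$ are integral by Lemma~\ref{lem:integral}. If $k\le0$, then $\|t_\lambda\|\asymp|p|^{|\lambda|-k\lambda_1}$ tends to zero by Theorem~\ref{thm:expansion}. In both cases the series therefore converge uniformly to elements of $\mathcal{C}_{n,k}$. Theorem~\ref{thm:expansion} says that
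\begin{equation}\label{eq:rational}
\widehat{\mathcal{H}}\subset\mathcal{C}_{n,k},\qquad\widehat{\mathcal{H}}[1/p]=\mathcal{C}_{n,k}[1/p].
\end{equation}
For $k\le0$, the set $\widehat{\mathcal{H}}$ with its product topology is the closure of $\Zp[t_1,\dots,t_d]$ for uniform convergence. It is a compact commutative ring.

\begin{lemma}\label{lem:ring}
If $k\ge n$, then $\widehat{\mathcal{H}}=\Zp\langle t_1,\dots,t_d\rangle$. If $k<0$, then $\widehat{\mathcal{H}}=\Zp\power{t_1,\dots,t_d}$.
\end{lemma}

\proof
The first assertion follows from Lemma~\ref{lem:integral}. Let $k<0$ and $\lambda\in P$. In the expansion of $t^\lambda$ in terms of the $t_\mu$, and in that of $t_\lambda$ in terms of the $t^\mu$, the coefficient of index $\mu$ is divisible by $p^{\lambda_1-\mu_1}$. Here $|\mu|=|\lambda|\le d\lambda_1$. If $\lambda_1-\mu_1\le a$, then $\mu_1-\mu_n\ge\lambda_1/n-a$. Hence each of the two families tends to zero in the product topology defined by the other, and the two completions agree.
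\qqq

For $k=0$ the ring $\widehat{\mathcal{H}}$ preserves $W\subset\pi_0E_n$. The operator $T_\lambda$ acts on $W$ as $\deg(\lambda)\sigma^{|\lambda|}$, where $\sigma$ is the Frobenius and $\deg(\lambda)$ is the number of subgroups of $(\Qp/\Zp)^n$ of type $\lambda$.

\begin{lemma}\label{lem:weightzero}
Let $k=0$. There is an idempotent $e\in\widehat{\mathcal{H}}$ with image $W$ such that
\[ e\widehat{\mathcal{H}}\cong\Zp[\mathrm{Gal}(\mathbb{F}_{p^n}/\mathbb{F}_p)],\qquad(1-e)\widehat{\mathcal{H}}\cong\Zp\power{T_1,\dots,T_d}. \]
\end{lemma}

\proof
For $i\in\mathbb{Z}/n$, let $\epsilon_i$ be the sum of the $T_\lambda$ with $\lambda\in P$ and $|\lambda|\equiv i$. By Herzig~\cite[Proposition~5.1]{Herzig}, all the coefficients $c_{\lambda\mu}$ in (\ref{eq:triangular}) are $1$ modulo $p$. Hence $T^\lambda\to\epsilon_i$ in $\widehat{\mathcal{H}}/p$ as $\lambda\in P$ tends to infinity with $|\lambda|\equiv i$. It follows that, modulo $p$, the element $\epsilon_0$ is idempotent, the ideal it generates has the basis $\{\epsilon_i\}$, and the $T_j$ are topologically nilpotent on the complementary factor. Let $e$ be the idempotent which lifts $\epsilon_0$.

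The operator $T_1$ is the Frobenius modulo $p$ \cite{Stapleton}. So $e\equiv\lim_mT_1^{nm}$ projects $\pi_0E_n/p$ onto $\mathbb{F}_{p^n}$. Since $e$ preserves $W$, its image is $W$. The map $e\widehat{\mathcal{H}}\to\Zp[\sigma]$ is a surjection of free modules of rank $n$, hence an isomorphism.

The ring $(1-e)\widehat{\mathcal{H}}$ is a quotient of $\Zp\power{T_1,\dots,T_d}$. To construct an inverse, it suffices to show that the polynomials $T_\lambda$, with $T_n=1$, tend to zero in this power series ring. By compactness it suffices to prove pointwise convergence at those points of the open unit polydisc where the roots $x_1,\dots,x_n$ of $\sum_j(-1)^jp^{\binom j2}T_jx^{n-j}$ are distinct.

Order the roots by increasing valuation. The Newton polygon gives $v(x_1\cdots x_j)>\binom j2$ for $0<j<n$. By the Hall--Littlewood formula \cite[III, (2.1) and (3.4)]{Macdonald}, $T_\lambda$ is a combination of the elements $p^{-\sum(i-1)\lambda_i}x^{w\lambda}$, for $w\in S_n$, with coefficients bounded independently of $\lambda$. Their valuations are at least
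\[ \sum_{j=1}^d(\lambda_j-\lambda_{j+1})\Bigl(v(x_1\cdots x_j)-\tbinom j2\Bigr), \]
which tends to infinity.
\qqq

\begin{theorem}\label{thm:commutant}
We have $\mathcal{C}_{n,k}=\widehat{\mathcal{H}}$. Thus $\mathcal{C}_{n,k}$ is the ring displayed in Theorem~\ref{main2}.
\end{theorem}

\proof
Both rings are $p$-adically complete and torsion-free. By (\ref{eq:rational}) and the open mapping theorem, $\mathcal{C}_{n,k}$ is a bounded subring of $\widehat{\mathcal{H}}[1/p]$. The power-bounded elements of $\Zp\langle t_1,\dots,t_d\rangle[1/p]$ and of $\Zp\power{t_1,\dots,t_d}[1/p]$ are integral, because these rings are domains modulo $p$. By Lemma~\ref{lem:ring} this settles the case $k\ne0$. By Lemma~\ref{lem:weightzero} it also settles the factor $1-e$ for $k=0$. The factor $e\,\mathcal{C}_{n,0}$ consists of Galois-equivariant endomorphisms of $W$. By the normal basis theorem these all lie in $\Zp[\sigma]$.
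\qqq

\begin{theorem}\label{thm:splitting}
The idempotent $e$ is the only continuous additive $\mathbb{G}_n$-equivariant retraction of $\pi_0E_n$ onto $W$, and $e=\prod_{i=1}^d(1-p^i)\cdot\epsilon_0$.
\end{theorem}

\proof
Two commuting projections with the same image are equal. So uniqueness follows from the commutativity of $\mathcal{C}_{n,0}$.

Convolution with a constant function gives $T_1^n\epsilon_0=\deg(T_1)^n\epsilon_0$. The number $\deg(T_1)$ is a unit, and $T_1$ is topologically nilpotent on the factor $1-e$. Hence $\epsilon_0=e\epsilon_0$, and it remains to compute the scalar by which $\epsilon_0$ acts on $W$. Counting finite subgroups of $(\Qp/\Zp)^n$ by their order gives
\[ \sum_{\lambda\in P}\deg(\lambda)z^{|\lambda|}=(1-z^n)\prod_{i=0}^d(1-p^iz)^{-1}=(1+z+\dots+z^{n-1})\prod_{i=1}^d(1-p^iz)^{-1}. \]
The sum of the coefficients in degrees divisible by $n$ is $\prod_{i=1}^d(1-p^i)^{-1}$.
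\qqq

\begin{remark}\label{rem:crystalline}\rm
Let $k\ge n$. By Theorem~\ref{thm:commutant}, a $\overline{\mathbb{Q}}_p$-valued character of $\mathcal{H}_n$ with $T_n=p^k$ extends continuously to $\mathcal{C}_{n,k}$ if and only if the Newton polygon of $\sum_j(-1)^jp^{\binom j2}T_jz^j$ lies on or above the polygon with slopes $1,2,\dots,n-1,k$. These are the inequalities satisfied by the Frobenius of a crystalline representation with these Hodge--Tate weights. They also define the Banach--Hecke algebras of Schneider--Teitelbaum~\cite{ST}.
\end{remark}

\subsection{Comparison of different heights}

Finally, we return to the homomorphism $\mathcal{H}_{n+1}\to\mathcal{H}_n$ of \cite[\S4]{Torii}. It is obtained by intersecting finite subgroups of $(\Qp/\Zp)^{n+1}$ with $(\Qp/\Zp)^n$. It sends $T_j$ to $T_j+p^{n-j+1}T_{j-1}$, where $T_0=1$ and $T_{n+1}=0$ in $\mathcal{H}_n$.

\begin{corollary}\label{cor:heights}
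For $k\ge n+1$, this homomorphism extends uniquely to a surjective map of $\Zp$-algebras $\mathcal{C}_{n+1,k}\to\mathcal{C}_{n,k}$. Its kernel is generated by
\[ \sum_{j=0}^{n+1}(-1)^j\,p^{(n-j)(n-j-1)/2}\,t_j. \]
\end{corollary}

\proof
The homomorphism sends $T_{n+1}$ to $T_n$, so it respects the relations $T_{n+1}=p^k$ and $T_n=p^k$. It sends $t_j$ to $t_j+p^{n-j}t_{j-1}$ for $1\le j\le n$. By Theorem~\ref{thm:commutant} it therefore extends to $\mathcal{C}_{n+1,k}=\Zp\langle t_1,\dots,t_n\rangle$, and the extension maps $\Zp\langle t_1,\dots,t_{n-1}\rangle$ isomorphically onto $\mathcal{C}_{n,k}$. The image of the displayed element is a telescoping sum equal to zero. The element is linear in $t_n$ with coefficient $\pm1$, so it generates the kernel.
\qqq

\end{document}
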